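\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A ten-state interaction with no zero-temperature limit]{On a ten-state interaction on the lattice $\Z^2$ whose equilibrium states have no zero-temperature limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an explicit interaction on $\cS^{\Z^2}$, with $|\cS|=10$ and supported on $2\times2$ squares, for which no choice of equilibrium states $(\mu_\beta)_{\beta>0}$ converges as $\beta\to\infty$. The existence of a finite-range interaction with this property is a theorem of Chazottes and Shinoda and, independently, of Barbieri, Bissacot, Dalle Vedove and Thieullen. Earlier proofs run Turing machines inside hierarchical tilings. The present one needs only a binary counter and basic properties of entropy.

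\smallskip
\noindent\textbf{Keywords.} equilibrium states, Gibbs measures, zero-temperature limit, chaotic temperature dependence, finite-range interactions, binary counter.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

\subsection{Setting}

Let $\cS$ be a finite set and let $\Phi$ be a shift-invariant interaction of finite range on $\cS^{\Z^d}$. At each inverse temperature $\beta>0$ it has at least one equilibrium state, and possibly several. (Definitions are recalled in Section~\ref{sec:prelim}.) We are concerned with the following question.
\begin{quote}
Can one always select an equilibrium state $\mu_\beta$ for each $\beta$ in such a way that $\mu_\beta$ converges weakly as $\beta\to\infty$?
\end{quote}

\subsection{Known results and main theorem}

For $d=1$ the answer is yes, by a theorem of Br\'emont \cite{Bre03}. Other proofs are given in \cite{Lep05,CGU11,JP26}. Convergence can fail for continuous spins, as van Enter and Ruszel showed \cite{vER07}, and for exponentially decaying interactions of infinite range \cite{CH10,CR15}.

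Chazottes and Hochman \cite{CH10} proved that the answer is no for $d\geq3$. The case $d=2$ was settled by Chazottes and Shinoda \cite{CS20} and, independently, by Barbieri, Bissacot, Dalle Vedove and Thieullen \cite{BBDT22}. Gayral, Sablik and Taati \cite{GST23} then gave a third construction, which realizes a very large class of sets of accumulation points; see also \cite{GS25}. Our purpose is to give a short, self-contained proof of the main theorem of \cite{CS20}, in the following explicit form.

\begin{theorem}[Main theorem]\label{thm:main}
\leavevmode\\
There are a set $\cS$ with ten elements and a shift-invariant interaction on $\cS^{\Z^2}$, supported on $2\times2$ squares and with values in $\{0,-1\}$, that have the following property. However an equilibrium state $\mu_\beta$ is chosen at each inverse temperature $\beta>0$, the family $(\mu_\beta)_{\beta>0}$ has no weak limit as $\beta\to\infty$.
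\end{theorem}

More precisely, we exhibit a single-site observable $m\in\{-1,0,1\}$ and an explicit sequence $\beta_N\to\infty$ such that $m=(-1)^N$ with probability $1-O(1/N)$ under \emph{every} equilibrium state at $\beta_N$. The same proof works for all $d\geq2$ (Remark~\ref{rem:dim}). We do not recover the classification obtained in \cite{GST23}.

\subsection{More comments}

Here is an informal description of the model. Vertical walls cut the plane into strips. Each wall site carries a free bit, so entropy favors narrow strips. The $n-1$ columns inside a strip of width $n$ hold a binary counter, which increases by one from each row to the next. The counter overflows once every $2^{n-1}$ rows at the cost of one unit of energy, so energy favors wide strips. A periodic array of strips of width $n$ thus has entropy minus $\beta$ times energy equal to
\begin{equation}\label{eq:heur}
\frac{\log 2-\beta\,2^{1-n}}{n}
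\end{equation}
per site. As $\beta$ grows, the width that maximizes \eqref{eq:heur} runs through all large integers. Finally, a local rule gives a strip of width $n$ the sign $(-1)^n$. Hence the sign keeps changing as the system is cooled.

What has to be proved is that nothing is gained by breaking the rules or by mixing different widths. This follows from two inequalities that hold for all shift-invariant measures, one for the energy (Proposition~\ref{prop:density}) and one for the entropy (Lemma~\ref{lem:entropy}).

\subsection{On the role of symbolic dynamics}

The finite-range examples of \cite{CH10,CS20,BBDT22} begin with a one-dimensional subshift built by induction on scales. A simulation theorem, from \cite{Hoc09}, \cite{DRS12} and \cite{AS13} respectively, turns it into a multidimensional subshift of finite type. In \cite{CS20,BBDT22} one must also go inside the proof of that theorem to extract quantitative bounds. The construction of \cite{GST23} avoids simulation theorems by building odometers and Turing machines directly into Robinson tilings. We need neither a hierarchy nor an aperiodic tiling, because our competing phases are periodic patterns of small \emph{positive} energy, which are easy to enforce by local rules.

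Several ideas are borrowed. Letting two families of states win in turn goes back to \cite{vER07}, and letting entropy decide between them to \cite{CH10}. As in \cite{CH10,CS20,BBDT22}, the energy counts forbidden patterns, and as in \cite{CS20,BBDT22}, entropy is created by duplicating a symbol. Binary counters are a standard device in tilings; see for instance \cite{RW00}. Segments that each run a clock, with an energy that selects their length, were used by Gottesman and Irani \cite{GI09} for ground states of quantum chains. Infinite sequences of periodic phases are familiar from the ANNNI model \cite{FS80}. The proof of Proposition~\ref{prop:density} is an instance of the mass-transport principle \cite[Chapter 8]{LP16}. No result from these works is used in the proof.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and recalls two entropy inequalities. The interaction is defined in Section~\ref{sec:model}. In Section~\ref{sec:estimates} we bound from below the energy needed to maintain walls, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The appendices contain two short computations.

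\section{Equilibrium states and entropy}\label{sec:prelim}

The group $\Z^2$ acts on $\cS^{\Z^2}$ by the shifts $(\sigma^{z}x)_{z'}=x_{z+z'}$. By an \emph{invariant measure} we mean a shift-invariant Borel probability measure. Weak convergence is convergence on every cylinder set. The site $(i,j)$ lies in column $i$ and row $j$, and $[p,q]$ denotes an interval of integers.

\subsection{Equilibrium states}

A shift-invariant interaction of finite range is a family of real functions $\Phi_\Lambda$ on $\cS^{\Z^2}$, indexed by the nonempty finite sets $\Lambda\subset\Z^2$. It is required that $\Phi_\Lambda$ depend only on the coordinates in $\Lambda$, that $\Phi_{\Lambda+z}=\Phi_\Lambda\circ\sigma^z$, and that $\Phi_\Lambda=0$ when the diameter of $\Lambda$ is large enough. Put $\phi=\sum_{\Lambda\ni0}\Phi_\Lambda/|\Lambda|$.

The entropy per site of an invariant measure $\mu$ is
\[
h(\mu)=\lim_{L\to\infty}L^{-2}H_\mu\big(x_{[1,L]^2}\big),
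\]
where $H_\mu$ is Shannon entropy, with natural logarithms. With the sign convention of \cite{CS20}, the pressure is
\[
P(\beta)=\sup_{\mu\text{ invariant}}\Big(h(\mu)+\beta\int\phi\dd\mu\Big),
\]
and an \emph{equilibrium state} at inverse temperature $\beta$ is an invariant measure that attains the supremum. These measures are exactly the shift-invariant Gibbs measures \cite[Theorem 4.2]{Rue04}. We only use the variational definition.

\subsection{Two entropy inequalities}

Let $Y=(x_{-1,0},x_{0,-1},x_{-1,-1})$. Every invariant measure $\mu$ satisfies
\begin{equation}\label{eq:cond}
h(\mu)\leq H_\mu(x_{0,0}\mid Y).
\end{equation}
To see this, list the sites of $[1,L]^2$ row by row from the bottom, each row from left to right, and apply the chain rule. A site $(i,j)$ with $i,j\geq2$ comes after $(i-1,j)$, $(i,j-1)$ and $(i-1,j-1)$, so by invariance it contributes at most $H_\mu(x_{0,0}\mid Y)$. Each of the other $2L-1$ sites contributes at most $\log|\cS|$. Dividing by $L^2$ and letting $L\to\infty$ gives \eqref{eq:cond}.

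Next, let $(p_s)_{s\in\cS}$ be a probability vector with entropy $H(p)$, and let $(w_s)_{s\in\cS}$ be positive numbers. By concavity of the logarithm,
\begin{equation}\label{eq:jensen}
H(p)+\sum_{s}p_s\log w_s=\sum_{s:\,p_s>0}p_s\log\frac{w_s}{p_s}\leq\log\sum_{s}w_s .
\end{equation}

\section{Construction of the interaction}\label{sec:model}

The alphabet is
\[
\cS=\{-2,-1,0,1,2\}\times\{0,1\}.
\]
We write $x_{i,j}=(a_{i,j},b_{i,j})$, and call $a_{i,j}$ the \emph{label} and $b_{i,j}$ the \emph{bit} of the site $(i,j)$. A site with label $0$ is a \emph{wall}.

The labels will record the parity of the distance between walls. Let $E$ be the following set of eight directed edges:
\[
0\to1,\quad 1\rightleftarrows2,\quad 1\to0,\qquad\qquad 0\to-1,\quad -1\rightleftarrows-2,\quad -2\to0 .
\]
For each $n\geq2$ there is exactly one path that starts at $0$ and first returns to $0$ after $n$ steps, namely
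\begin{equation}\label{eq:loops}
\begin{aligned}
&0,\ 1,\ 2,\ 1,\ \ldots,\ 2,\ 1,\ 0&&\text{if $n$ is even},\\
&0,\,-1,\,-2,\,\ldots,\,-1,\,-2,\ 0&&\text{if $n$ is odd}.
\end{aligned}
\end{equation}
Its $n-1$ nonzero labels all have the sign $(-1)^n$.

The bits between two walls will be the digits of a counter, the least significant one on the left. The \emph{carry} into the site $(i,j)$ is the following function of the configuration:
\[
c_{i,j}=\begin{cases}
1&\text{if } a_{i-1,j}=0\ \text{ or }\ (b_{i-1,j-1},b_{i-1,j})=(1,0),\\
0&\text{otherwise.}
\end{cases}
\]

\begin{definition}
The site $(i,j)$ is a \emph{defect} of $x$ if at least one of the following rules fails.
\begin{enumerate}
\item[(R1)] Labels are copied upwards: $a_{i-1,j}=a_{i-1,j-1}$ and $a_{i,j}=a_{i,j-1}$.
\item[(R2)] Labels follow the graph: $a_{i-1,j}\to a_{i,j}$ is an edge of $E$.
\item[(R3)] The counter advances: if $a_{i,j}\neq0$, then $b_{i,j}\equiv b_{i,j-1}+c_{i,j}\pmod 2$.
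\item[(R4)] The counter does not overflow: if $a_{i,j}=0$, then $c_{i,j}=0$.
\end{enumerate}
\end{definition}

See Figure~\ref{fig:strips} for an example. Let $W$ be the set of configurations in which the origin is a wall, and $D$ the set of those in which it is a defect. The set $D$ depends only on the coordinates in the square $Q=\{-1,0\}^2$. Our interaction is
\[
\Phi_{Q+z}=-\mathbf 1_D\circ\sigma^z\quad(z\in\Z^2),\qquad \Phi_\Lambda=0\quad\text{for all other }\Lambda .
\]
For every invariant measure $\mu$ we have $\int\phi\dd\mu=-\mu(D)$. The equilibrium states at $\beta$ are therefore the invariant measures that maximize
\[
h(\mu)-\beta\mu(D).
\]

\begin{figure}[htbp]
\[
\begin{array}{r|ccccccc}
j=4&\boxed{*}&0&0&\boxed{*}&0&0&\boxed{*}\\
j=3&*&1&1&*&1&1&*\\
j=2&*&0&1&*&0&1&*\\
j=1&*&1&0&*&1&0&*\\
j=0&\boxed{*}&0&0&\boxed{*}&0&0&\boxed{*}\\ \hline
\text{label}&0&-1&-2&0&-1&-2&0
\end{array}
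\]
\caption{The bits of a periodic array of strips of width $3$. A star is an arbitrary bit on a wall. The boxed sites are the defects.}\label{fig:strips}
\end{figure}

\section{Estimates on walls and defects}\label{sec:estimates}

For $n\geq1$, let $A_n$ be the event that $(0,0)$ and $(n,0)$ are consecutive walls of row $0$:
\[
A_n=\{x:\ a_{0,0}=a_{n,0}=0\ \text{ and }\ a_{i,0}\neq0\text{ for }0<i<n\}.
\]
We first show that such a pair of walls forces a defect above it.

\begin{lemma}\label{lem:life}
Every $x\in A_n$ has a defect in the rectangle $[1,n]\times[1,2^{n-1}]$.
\end{lemma}

\begin{proof}
Suppose not, and let $1\leq j\leq2^{n-1}$. By (R1), rows $j$ and $0$ have the same labels in columns $0,\ldots,n$. In particular $(0,j)$ and $(n,j)$ are walls, so $c_{1,j}=1$ by definition and $c_{n,j}=0$ by (R4).

For $0<i<n$ the site $(i,j)$ is not a wall. By (R3), its bit goes from $1$ to $0$ exactly when $b_{i,j-1}=c_{i,j}=1$. Hence
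\[
b_{i,j-1}+c_{i,j}=b_{i,j}+2c_{i+1,j}.
\]
Multiply by $2^{i-1}$ and sum over $0<i<n$. The carries telescope, and with $V_j=\sum_{0<i<n}2^{i-1}b_{i,j}$ we get
\[
V_j-V_{j-1}=c_{1,j}-2^{n-1}c_{n,j}=1 .
\]
So $V_{2^{n-1}}=V_0+2^{n-1}$. This is impossible, since every $V_j$ lies in $[0,2^{n-1}-1]$.
\end{proof}

\begin{proposition}\label{prop:density}
Let $\mu$ be an invariant measure and put $q_n=n\,\mu(A_n)$. Then
\[
\sum_{n\geq1}q_n\leq1,\qquad \mu(W)=\sum_{n\geq1}\frac{q_n}{n},\qquad \mu(D)\geq\sum_{n\geq1}\frac{q_n}{n}\,2^{1-n}.
\]
\end{proposition}

\begin{proof}
For $1\leq i\leq n$, let $A_{n,i}=\sigma^{(i,1)}A_n$. This is the event that, in row $-1$, the last wall strictly to the left of column $0$ is in column $-i$ and the next wall is in column $n-i$. These events are pairwise disjoint as the pair $(n,i)$ varies, and $\mu(A_{n,i})=\mu(A_n)$. This gives the first claim.

By the Poincar\'e recurrence theorem for $\sigma^{(1,0)}$, almost every $x\in W$ has another wall to the right of the origin in row $0$. Thus $W$ is the disjoint union of the $A_n$ up to a null set, which is the second claim.

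For the third, take $x\in A_n$. Among the defects given by Lemma~\ref{lem:life}, choose one, $(i,j)$, with $j$ minimal. There is no defect in $[1,n]\times[1,j-1]$, so (R1) gives $\sigma^{(0,j-1)}x\in A_n$. Hence $\sigma^{(i,j)}x\in D\cap A_{n,i}$. A union bound over $(i,j)$ and the invariance of $\mu$ yield
\[
\mu(A_n)\leq2^{n-1}\sum_{i=1}^n\mu(D\cap A_{n,i}).
\]
Divide by $2^{n-1}$ and sum over $n$. Since the $A_{n,i}$ are disjoint, the right-hand sides add up to at most $\mu(D)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $m(x)=\sgn(a_{0,0})\in\{-1,0,1\}$. For integers $N\geq4$, set
\[
\gamma_N=\frac34\cdot\frac{2^N}{N+2},\qquad \beta_N=\gamma_N\log2+N .
\]

\begin{proposition}\label{prop:osc}
For every $N\geq4$ and every equilibrium state $\mu$ at inverse temperature $\beta_N$,
\[
\mu\big(m=(-1)^N\big)\geq1-\frac1N-30N^3\,2^{-N}.
\]
\end{proposition}

This proposition implies Theorem~\ref{thm:main}. Indeed, for any family $(\mu_\beta)_{\beta>0}$ of equilibrium states, $\mu_{\beta_N}(m=1)$ tends to $1$ along even $N$ and to $0$ along odd $N$. Since $\beta_N\to\infty$ and $\{m=1\}$ is a finite union of cylinder sets, the family has no weak limit.

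The proof of the proposition uses three lemmas. The first says that almost all the entropy comes from the walls.

\begin{lemma}\label{lem:entropy}
For every invariant measure $\mu$ and every $\lambda>0$,
\[
h(\mu)\leq\mu(W)\log2+\lambda\,\mu(D)+10\,\e^{-\lambda}.
\]
\end{lemma}

\begin{proof}
Fix a value $y$ of $Y=(x_{-1,0},x_{0,-1},x_{-1,-1})$ of positive probability, and let $p$ be the conditional law of $x_{0,0}$ given $Y=y$. Let $G\subset\cS$ be the set of values of $x_{0,0}$ for which the origin is not a defect. Put $k=2$ if $a_{0,-1}=0$, and $k=1$ otherwise.

We have $|G|\leq k$. Indeed, (R1) forces $a_{0,0}=a_{0,-1}$. If this label is not $0$, then (R3) also forces $b_{0,0}$, because $b_{0,-1}$ and $c_{0,0}$ are determined by $y$.

Apply \eqref{eq:jensen} with $w_s=1$ on $G$ and $w_s=\e^{-\lambda}$ outside $G$. This gives
\[
H(p)-\lambda\,p(\cS\setminus G)\leq\log\big(k+10\,\e^{-\lambda}\big)\leq\log k+10\,\e^{-\lambda}.
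\]
Now average over $y$. The three quantities $H(p)$, $p(\cS\setminus G)$ and $\log k$ have averages $H_\mu(x_{0,0}\mid Y)$, $\mu(D)$ and $\mu(W)\log2$. We conclude with \eqref{eq:cond}.
\end{proof}

The second lemma, proved in Appendix~\ref{app:max}, identifies the best width.

\begin{lemma}\label{lem:max}
Fix $N\geq4$, and put
\[
g(n)=\frac{1-\gamma_N2^{1-n}}{n}\quad(n\geq1),\qquad\delta=\frac1{4N(N+1)}.
\]
Then $g(N)\geq\delta$, and $g(n)\leq g(N)-\delta$ for all $n\neq N$.
\end{lemma}

The third comes from periodic arrays of strips, as in Figure~\ref{fig:strips}. It is proved in Appendix~\ref{app:measure}.

\begin{lemma}\label{lem:lower}
For all $n\geq2$ and $\beta>0$ we have $P(\beta)\geq(\log2-\beta\,2^{1-n})/n$. In particular $P(\beta)\geq0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
Let $q_n=n\,\mu(A_n)$, and let $g$ and $\delta$ be as in Lemma~\ref{lem:max}.

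\smallskip
\emph{Step 1: most sites lie between walls at distance $N$.} By Proposition~\ref{prop:density} and Lemma~\ref{lem:max},
\begin{align*}
\mu(W)-\gamma_N\mu(D)\leq\sum_{n\geq1}q_n\,g(n)
&\leq q_N\,g(N)+(1-q_N)\big(g(N)-\delta\big)\\
&=g(N)-(1-q_N)\,\delta .
\end{align*}
In the second inequality we used $\sum_{n\neq N}q_n\leq1-q_N$ and $g(N)-\delta\geq0$. Since $\mu$ is an equilibrium state, Lemma~\ref{lem:entropy} with $\lambda=N$ now gives
\begin{align*}
P(\beta_N)=h(\mu)-\beta_N\mu(D)
&\leq\big(\mu(W)-\gamma_N\mu(D)\big)\log2+10\,\e^{-N}\\
&\leq\big(g(N)-(1-q_N)\,\delta\big)\log2+10\,\e^{-N}.
\end{align*}
On the other hand, Lemma~\ref{lem:lower} with $n=N$ reads
\[
P(\beta_N)\geq g(N)\log2-2^{1-N}.
\]
Comparing the two bounds, we find $(1-q_N)\,\delta\log2\leq12\cdot2^{-N}$. Hence
\begin{equation}\label{eq:q}
1-q_N\leq70N(N+1)\,2^{-N}\leq22N^3\,2^{-N}.
\end{equation}

\smallskip
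\emph{Step 2: defects are rare.} Since $P(\beta_N)\geq0$, we have $\beta_N\mu(D)\leq h(\mu)\leq\log10$. Therefore
\begin{equation}\label{eq:D}
\mu(D)\leq\frac{\log10}{\gamma_N\log2}\leq5(N+2)\,2^{-N}\leq8N\,2^{-N}.
\end{equation}

\smallskip
\emph{Step 3: the sign.} Let $A$ be the set of $x\in A_N$ for which none of the sites $(1,0),\ldots,(N,0)$ is a defect. Then $\mu(A)\geq q_N/N-N\mu(D)$. If $x\in A$, then by (R2) the labels $a_{0,0},\ldots,a_{N,0}$ form the path \eqref{eq:loops} with $N$ steps. So the sets $\sigma^{(i,0)}A$, $0<i<N$, are contained in $\{m=(-1)^N\}$. They are pairwise disjoint, because on $\sigma^{(i,0)}A$ the nearest wall to the left of the origin is at distance $i$. Consequently
\[
\mu\big(m=(-1)^N\big)\geq(N-1)\,\mu(A)\geq q_N-\frac1N-N^2\mu(D),
\]
and the proposition follows from \eqref{eq:q} and \eqref{eq:D}.
\end{proof}

\begin{remark}\label{rem:dim}
For $d\geq3$, put the same interaction in every plane parallel to the first two coordinate axes. Inequality \eqref{eq:cond} still holds, as one sees by listing the sites of a cube one plane after another. For Lemma~\ref{lem:lower}, take independent copies of the measure of Appendix~\ref{app:measure} in the different planes. All the other steps take place inside one plane. So Proposition~\ref{prop:osc} and Theorem~\ref{thm:main} hold on $\cS^{\Z^d}$ for every $d\geq2$.
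\end{remark}

\appendix

\section{On the optimal width}\label{app:max}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
A direct computation gives
\[
g(n+1)-g(n)=\frac{t_n}{n(n+1)},\qquad\text{where}\quad t_n=\gamma_N(n+2)\,2^{-n}-1 .
\]
The sequence $(t_n)_{n\geq1}$ is decreasing and, since $N\geq4$,
\[
t_{N-1}=\frac{N-1}{2(N+2)}\geq\frac14,\qquad t_N=-\frac14 .
\]
So $g$ increases up to $N$ and decreases afterwards, and $g(N)-g(N\pm1)\geq\delta$. Finally, $g(N)=\frac1N\big(1-\frac{3}{2(N+2)}\big)\geq\frac3{4N}\geq\delta$.
\end{proof}

\section{A measure with entropy at least \texorpdfstring{$(\log2)/n$}{(log 2)/n}}\label{app:measure}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Fix $n\geq2$ and define a random configuration as follows. In every row, the labels repeat the path \eqref{eq:loops} with $n$ steps, the walls being in the columns $n\Z$. The bits on the walls are independent and uniform. In row $j$, the $n-1$ bits between any two consecutive walls are the binary digits of $j\bmod2^{n-1}$, the least significant one first.

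Rules (R1) and (R2) hold everywhere. So does (R3): adding $1$ modulo $2^{n-1}$ flips the first digit, and flips a later digit exactly when the preceding one goes from $1$ to $0$. Rule (R4) fails at a wall exactly when the last digit before it goes from $1$ to $0$, that is, when $2^{n-1}$ divides $j$. Thus the set of defects is $\Gamma=n\Z\times2^{n-1}\Z$, whatever the bits on the walls.

The law of this configuration is invariant under the shifts in $\Gamma$. Let $\nu$ be the average of its translates over $\Z^2/\Gamma$. Then $\nu$ is an invariant measure, and $\nu(D)=2^{1-n}/n$. Under each translate, the square $[1,L]^2$ contains at least $L\lfloor L/n\rfloor$ independent uniform bits. By concavity of Shannon entropy, $H_\nu(x_{[1,L]^2})\geq L\lfloor L/n\rfloor\log2$, and so $h(\nu)\geq(\log2)/n$. Hence
\[
P(\beta)\geq h(\nu)-\beta\,\nu(D)\geq\frac{\log2-\beta\,2^{1-n}}{n}.
\]
Letting $n\to\infty$ gives $P(\beta)\geq0$.
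\end{proof}

\end{document}
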